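\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fc}{F_{\mathrm c}}
\newcommand{\Bc}{\mathcal{B}^{\mathrm c}}
\newcommand{\bW}{\overline{W}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Var}{Var}

\allowdisplaybreaks

\title{Critical and supercritical Liouville Brownian motion\\ in dimension three and higher}
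\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In dimension $d \geq 3$, the Brownian motion time changed by the exponential $e^{\gamma X}$ of a log-correlated Gaussian field has so far been constructed only for $\gamma^2<4$, although the Gaussian multiplicative chaos $M_\gamma$ exists for all $\gamma^2<2d$. We find the limit of the regularized process for all the remaining values of $\gamma$. For $\gamma=2$ it is a diffusion, reversible with respect to a $\sigma$-finite measure which is singular with respect to $M_2$ and gives infinite mass to every open set. For $\gamma>2$ we prove that, conditionally on the field, the regularized process converges in law to the critical diffusion run by the inverse of an independent $(2/\gamma)$-stable subordinator. The dynamics therefore freezes at $\gamma=2$, strictly before the measure does.
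\end{abstract}

\section{Introduction}
\label{sec:intro}
The purpose of this article is to determine the \emph{Liouville Brownian Motion} (LBM) in dimension $d\geq 3$ for all values of its parameter $\gamma$ that are not covered by the subcritical theory of \emph{Gaussian Multiplicative Chaos} (GMC). In his work on the multifractal analysis of GMC, Bertacco constructed this process for $\gamma^2<4$, and he pointed out that no construction is known for $4\leq\gamma^2<2d$, a range in which the GMC measure is well defined \cite[Remark~5.3]{Bertacco}. We close this gap, and our results also cover $\gamma^2\geq 2d$. The main task is to describe the largest values that a log-correlated field takes along an independent Brownian path. We first recall the two objects involved and what is known about them.

\paragraph{Gaussian multiplicative chaos}
Let $D\subset\R^d$ be a bounded domain, and let $X$ be a centred Gaussian field on a neighbourhood of $\bar D$ with covariance $-\log|x-y|+g(x,y)$. Write $X_\eps$ for its convolution with a mollifier at scale $\eps$. By symmetry we only consider $\gamma\geq0$. If $\gamma<\sqrt{2d}$, the measures
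\begin{equation*}
e^{\gamma X_\eps(x)-\frac12\gamma^2\E[X_\eps(x)^2]}\,\d x
\end{equation*}
converge to a measure $M_\gamma$ of full support \cite{Kahane,BerElementary}. For larger $\gamma$ they tend to zero and must be renormalized. At $\gamma=\sqrt{2d}$ one obtains the critical GMC \cite{DRSV1,DRSV2,JSW}. For $\gamma>\sqrt{2d}$ one obtains, in law, a purely atomic measure with stable weights of index $\sqrt{2d}/\gamma$ \cite{MRV,BertaccoHairer}; see \cite{BiskupLouidor} for the discrete free field. This transition is known as freezing. As is customary in the critical and supercritical theory, we ask for more than continuity of $g$. We assume that $g\in H^s_{\mathrm{loc}}$ for some $s>d$, which holds in particular if $g$ is smooth.

\paragraph{Liouville Brownian motion}
Let $B$ be an independent Brownian motion started at a point $x_0\in D$, and let $T$ be its exit time from $D$. The regularized clock is
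\begin{equation}
\label{eq:clock}
F^\eps_\gamma(s):=\int_0^{s\wedge T}e^{\gamma X_\eps(B_r)-\frac12\gamma^2\E[X_\eps(B_r)^2]}\,\d r\,,\quad s\geq0\,,
\end{equation}
where the expectation is over the field only. For $\gamma<2$ it converges to a continuous increasing function $F_\gamma$, and the LBM is the process $B\circ F_\gamma^{-1}$. This was proved in the plane in \cite{BerLBM,GRV}, and for all $d\geq2$ in \cite[Section~5]{Bertacco}. The higher-dimensional time changes studied in \cite{DHKS,BertaccoGwynne} also have a clock parameter below $2$. The diffusion in a log-correlated potential of \cite{ABK} is a different model.

In the plane the thresholds $2$ and $\sqrt{2d}$ coincide. There, the critical LBM was introduced by Rhodes and Vargas \cite{RVCritical}, and Lacoin \cite{Lacoin} completed the construction of its clock. For a random walk driven by the planar discrete free field at low temperature, a process jumping between the highest maxima of the field was obtained in \cite{CGL}. In dimension $d\geq3$ the picture is different. A Brownian path visits only about $\eps^{-2}$ of the $\eps^{-d}$ boxes of side $\eps$, and so the largest value of $X_\eps$ that it meets is close to $2\log(1/\eps)$, far below the maximum of the field. For $2\leq\gamma<\sqrt{2d}$ the measure $M_\gamma$ is subcritical, but the path never visits the set which carries it. Neither $M_\gamma$ nor the extrema of $X$ can then be used to describe the limit.

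\subsection{Main results}
We summarize our results here. The full statements are Theorems~\ref{th:critical}, \ref{th:measure} and \ref{th:super}. For $\gamma\geq2$, let $\B^{\gamma,\eps}:=B\circ(c_\gamma(\eps)F^\eps_\gamma)^{-1}$, where
\begin{equation}
\label{eq:norm}
c_\gamma(\eps):=\begin{cases}
\bigl(\log\frac1\eps\bigr)^{1/2}\,,&\quad\text{if }\gamma=2\,,\\[1mm]
\bigl(\log\frac1\eps\bigr)^{3\gamma/4}\,\eps^{-(\gamma-2)^2/2}\,,&\quad\text{if }\gamma>2\,.
\end{cases}
\end{equation}

\paragraph{The critical LBM}
In Theorem~\ref{th:critical} we show that the limits
\begin{equation*}
\Fc=\lim_{\eps\searrow0}c_2(\eps)F_2^\eps=\frac{1}{\sqrt{2\pi}}\lim_{\gamma\nearrow2}\frac{F_\gamma}{2-\gamma}
\end{equation*}
exist in probability and define a continuous, strictly increasing clock. In Theorem~\ref{th:measure} we show that, for almost every field, $\Bc:=B\circ\Fc^{-1}$ is a diffusion, and we identify a reversible measure $\M$. The subcritical LBM is reversible with respect to $M_\gamma$, and $M_2$ is a subcritical GMC measure when $d\geq3$, so one might expect $\M$ to be a multiple of $M_2$. This is false: almost surely,
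\begin{equation*}
\M\text{ is }\sigma\text{-finite}\,,\qquad \M\perp M_2\,,\qquad \M(O)=\infty\quad\text{for every non-empty open }O\subset D\,.
\end{equation*}
Roughly speaking, $\M$ lives on those $2$-thick points at which $X_\eps(x)-2\log(1/\eps)$ remains bounded from above. At a typical point of $M_2$, this quantity oscillates like a Brownian motion.

\paragraph{The supercritical LBM}
Our main result is Theorem~\ref{th:super}. Suppose for simplicity that $g(x,x)$ is constant. Then, for every $\gamma>2$, the conditional law of $\B^{\gamma,\eps}$ given the field converges in probability to the conditional law of
\begin{equation*}
\bigl(\Bc_{S^{-1}(c\tau)}\bigr)_{\tau\geq0}\,,
\end{equation*}
where $c>0$ is a constant and $S$ is a stable subordinator of index $2/\gamma$, independent of $X$ and $B$. Thus the limit exists in the whole range left open in \cite{Bertacco}, but it is a diffusion only at the endpoint $\gamma=2$. Beyond that point it undergoes trapping and ageing, and nothing further happens at $\gamma=\sqrt{2d}$. The limit has the form found by Ben Arous and \v{C}ern\'y \cite{BenArousCerny} for walks among independent heavy-tailed traps, with the critical LBM in the place of Brownian motion.

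Let us explain how the proof works. The known proofs of freezing for GMC use that the reference measure looks the same in every small box, which fails for the occupation measure of a path. We prove instead an approximate Palm identity for the renormalized clock $\eta$. Seen from a time $s$ sampled from $\eta$, the clock has two parts: the time spent within distance of order $\eps$ from $B_s$, and the time spent at macroscopic distance. The intermediate distances are negligible, and the two parts are independent given the path and the coarse scales of the field. The first part depends on the shape of the path near $s$, and this dependence averages out as $s$ varies. The resulting identity is a linear differential equation for the Laplace functional of $\eta$, and a scaling relation identifies its solution.

Several ingredients are borrowed. Barriers and entropic repulsion go back to Bramson \cite{Bramson}; see also \cite{Aidekon}. The truncated derivative martingale comes from \cite{BigginsKyprianou,DRSV1}. Our proof of the convergence of the critical clock combines the double truncation of Lacoin \cite{Lacoin} with conditional moments as in \cite{BoutaudMaillard}, and the limit $\gamma\nearrow2$ is modelled on \cite{APS}. Recognizing a Poisson limit by a Palm identity is the idea behind the Mecke equation \cite{LastPenrose} and the Chen--Stein method \cite{Chen}. Using two independent paths to condition on the environment is a standard device \cite{BolthausenSznitman}.

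\subsection{Structure of the paper}
Section~\ref{sec:setup} reduces the problem to a scale invariant field, proves first and second moment estimates, and recalls some facts on additive functionals. In Section~\ref{sec:critical} we construct the critical LBM and study its reversible measure. Section~\ref{sec:super} treats the supercritical case. Its key step, Proposition~\ref{pr:palm}, is proved in Appendix~\ref{sec:palm}. Appendix~\ref{sec:toolbox} contains the barrier estimates for one-dimensional Brownian motion that we use.

\section{Preliminaries}
\label{sec:setup}
In this section we fix our assumptions and prove the estimates which are common to the critical and the supercritical case.

\subsection*{Basic notation}
We always assume $d\geq3$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$ that may depend on $d$, on $\gamma$, and on the functions $\psi$, $k$ and the interval $I$ introduced below. Further dependencies are shown as subscripts. The integral of $f$ against a measure $\mu$ is $\mu(f)$. The letter $\beta$ denotes a standard one-dimensional Brownian motion started at $0$.

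We extend $B$ to a two-sided Brownian motion $(B_s)_{s\in\R}$ with $B_0=x_0$, independent of all the fields, and $I\subset\R$ is an arbitrary compact interval. We write $P_x$ and $E_x$ for the law and the expectation of the Brownian motion alone when it is started at $x$. The inverse of a clock $F$ on $[0,T]$ is $F^{-1}(\tau):=\inf\{s\geq0:F(s)>\tau\}\wedge T$.

\subsection{Log-correlated Gaussian fields}
Let $X$ be a centred Gaussian field on a domain $U\supset\bar D$ with covariance
\begin{equation*}
\E[X(x)X(y)]=-\log|x-y|+g(x,y)\,,\qquad g\in H^s_{\mathrm{loc}}(U\times U)\text{ for some }s>d\,.
\end{equation*}
Let $\psi$ be smooth, radial, non-negative, of unit mass and supported in the unit ball. Put $\psi_\eps:=\eps^{-d}\psi(\cdot/\eps)$ and $X_\eps:=X*\psi_\eps$. Since $g$ is continuous, there is a constant $\ell_\psi$, depending only on $\psi$, such that
\begin{equation}
\label{eq:variance}
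\E[X_\eps(x)^2]=\log(1/\eps)+g(x,x)+\ell_\psi+o(1)\,,\quad\text{uniformly in }x\in\bar D\,.
\end{equation}

Fix once and for all a smooth, radial, positive definite function $k:\R^d\to[0,1]$, supported in the unit ball, with $k(0)=1$. Let $(W_t(x))_{t\geq0,\,x\in\R^d}$ be the continuous centred Gaussian process with
\begin{equation*}
\E[W_t(x)W_{t'}(y)]=\int_0^{t\wedge t'}k(e^u(x-y))\,\d u\,.
\end{equation*}
Its limit $W$ as $t\to\infty$ is a random distribution with covariance $-\log|x-y|+g_\star(x-y)$, where $g_\star$ is smooth. We set $\bW_t:=W*\psi_{e^{-t}}$, $\F_t:=\sigma(W_u:u\leq t)$ and $\G_t:=\F_t\vee\sigma(B)$. The following properties are read off from the covariance:
\begin{enumerate}[label=(P\arabic*)]
\itemsep0em
\item\label{P1} the process is stationary in $x$, and $t\mapsto W_t(x)$ is a standard Brownian motion;
\item\label{P2} for $r\geq0$, the process $(W_{r+t}(e^{-r}x)-W_r(e^{-r}x))_{t,x}$ is independent of $\F_r$ and has the law of $(W_t(x))_{t,x}$;
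\item\label{P3} the restrictions of $(W_t-W_r)_{t\geq r}$ to two sets at distance at least $e^{-r}$ are independent.
\end{enumerate}

\begin{proposition}[{\cite[Theorem~A]{JSW}}]
Suppose that two centred Gaussian fields on $U$ have locally integrable covariance kernels whose difference lies in $H^s_{\mathrm{loc}}(U\times U)$ for some $s>d$. Then, for each bounded domain $U'$ with $\overline{U'}\subset U$, they can be coupled so that their difference is almost surely a H\"older continuous function on $U'$.
\end{proposition}

We may therefore assume that $X=W+G$ near $\bar D$, with $G$ continuous. No independence between $G$ and $W$ will be needed. By \eqref{eq:variance}, for $\eps=e^{-t}$, almost surely and uniformly in $x\in\bar D$,
\begin{equation}
\label{eq:transfer}
e^{\gamma X_\eps(x)-\frac12\gamma^2\E[X_\eps(x)^2]}=\bigl(\varphi_\gamma(x)+o(1)\bigr)\,e^{\gamma\bW_t(x)-\frac12\gamma^2\E[\bW_t(x)^2]}\,,\qquad\varphi_\gamma(x):=e^{\gamma G(x)-\frac12\gamma^2(g(x,x)-g_\star(0))}\,.
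\end{equation}
We denote by $M^\star_\gamma$, $\gamma<\sqrt{2d}$, the GMC measure of $W$, and by $\mu^\star_\gamma$, $\gamma<2$, the corresponding clock measure on $\R$. The approximations converge in $L^1$ \cite[Theorem~1.1]{BerElementary}, \cite[Lemma~5.1]{Bertacco}. Conditioning on $\G_t$ then shows that these measures are also the limits of the uniformly integrable martingales $e^{\gamma W_t(x)-\gamma^2t/2}\d x$ and $e^{\gamma W_t(B_s)-\gamma^2t/2}\d s$.

For a random variable $\xi$ in the Gaussian space spanned by $(W_t(x))_{t,x}$, define the norm
\begin{equation*}
\|\xi\|_t:=\E[\xi^2]^{1/2}+\sup_{u\leq t}\bigl|\E[\xi W_u(0)]\bigr|\,.
\end{equation*}
Since $k$ is Lipschitz and $0\leq1-k(x)\lesssim|x|^2\wedge1$, we have for all $r,t\geq0$
\begin{equation}
\label{eq:incr}
\|W_r(x)-W_r(x')\|_t\lesssim e^r|x-x'|\,,\qquad\|W_r(x)-W_r(0)\|_t\lesssim\log(2+e^r|x|)\,.
\end{equation}
The local shape of the mollified field, and the part of it which comes from the last $m\leq t$ scales, are
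\begin{equation*}
\Delta_t(y):=\bW_t(e^{-t}y)-W_t(0)\,,\qquad\Delta^m_t(y):=(W-W_{t-m})*\psi_{e^{-t}}(e^{-t}y)-(W_t-W_{t-m})(0)\,.
\end{equation*}
For $|y|\leq K$ we have
\begin{equation}
\label{eq:delta}
\|\Delta_t(y)-\Delta_t^m(y)\|_t\lesssim_Ke^{-m}\,,\qquad\|\Delta_t(y)\|_t+\|\Delta^m_t(y)\|_t\lesssim_K1\,.
\end{equation}
The first bound follows from \eqref{eq:incr}. The second follows from the first, because $\Delta^0_t(y)$ is independent of $\F_t$ and has constant variance. In particular, for $j\leq t$, the $\F_j$-measurable variable
\begin{equation}
\label{eq:zeta}
\zeta_j:=\Delta_t(0)-\Delta_t^{t-j}(0)=W_j*\psi_{e^{-t}}(0)-W_j(0)\qquad\text{satisfies}\qquad\|\zeta_j\|_t\lesssim e^{j-t}\,.
\end{equation}

\subsection{First moment estimates}
We call \emph{curve} a function $\varrho$ on $[0,t]$ or $[0,\infty)$ such that $\varrho(0)=0$ and $|\varrho(u)-\varrho(v)|\leq|u-v|^{1/8}$. Examples are $\varrho=0$ and
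\begin{equation*}
\rho_t(u):=(u\wedge(t-u))^{1/8}\,,\quad u\in[0,t]\,.
\end{equation*}
Given a slope $\lambda\in[1,2]$, a number $b\geq0$ and a curve $\varrho$, we let
\begin{equation*}
V_u(x):=\lambda u-W_u(x)\,,\qquad Z_u(x):=V_u(x)+b+\varrho(u)\,.
\end{equation*}
When the spatial variable of a stationary field is omitted, it is understood to be $0$. By Girsanov's theorem, applied twice, every non-negative functional $H$ of paths on $[0,t]$ satisfies
\begin{equation}
\label{eq:tilt}
\E\bigl[e^\xi H(V)\bigr]=e^{\frac12\E[\xi^2]-\frac12\lambda^2t}\,\E\bigl[e^{\lambda\beta_t}H(\beta-h)\bigr]\,,\qquad h(u):=\E[\xi W_u(0)]\,,\quad|h|\leq\|\xi\|_t\,.
\end{equation}

\begin{lemma}
\label{lm:first}
For $p>2$, and uniformly in $n\geq0$, $\lambda$, $b$, $\varrho$ and $\xi$,
\begin{equation*}
\E\bigl[e^{\xi-pZ_n}\,;\,Z\geq0\text{ on }[0,n]\bigr]\lesssim_pe^{\|\xi\|_n^2}\,(1+b)\,(1+n)^{-3/2}\,e^{-\lambda(b+\varrho(n))-\lambda^2n/2}\,.
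\end{equation*}
\end{lemma}
\begin{proof}
For $\xi=0$, apply \eqref{eq:tilt}, split according to the integer part $y$ of $Z_n$, and use Lemma~\ref{lm:ballot}\ref{B2}. The series $\sum_y(1+y)e^{(\lambda-p)y}$ is bounded. For general $\xi$, put $a:=\|\xi\|_n$. By \eqref{eq:tilt}, the expectation is at most $e^{a^2/2+2pa}$ times the same expectation with $\xi=0$ and with $b+a$ in place of $b$.
\end{proof}

We shall use the slope $2$ and, for $t\geq1$, the slope
\begin{equation*}
\lambda_t:=2-\frac{3\log t}{4t}\in[1.7,2]\,.
\end{equation*}
Since $t^{u/t}\leq1+u$ for $u\in[0,t]$, we have
\begin{equation}
\label{eq:slope}
e^{2u-\lambda_t^2u/2}\leq(1+u)^{3/2}\quad\text{for }u\in[0,t]\,,\qquad e^{2t-\lambda_t^2t/2}\sim t^{3/2}\quad\text{as }t\to\infty\,.
\end{equation}

\begin{lemma}
\label{lm:barrier}
Let $(t,\lambda,\varrho)$ be either $(\infty,2,0)$, or $(t,\lambda_t,\rho_t)$ with $1\leq t<\infty$. Then, uniformly in $t$ and $b\geq1$,
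\begin{equation*}
\P\bigl(Z_u(B_s)\leq0\text{ for some }s\in I\text{ and some finite }u\leq t\bigr)\lesssim be^{-b}\,.
\end{equation*}
\end{lemma}
\begin{proof}
For an integer $n\leq t$, let $\Xi(v,y):=W_{n+v}(e^{-n}y)-W_n(0)$ for $v\in[0,1]$ and $y\in\R^d$. Let $\omega$ be an independent two-sided Brownian motion with $\omega_0=0$, and let $\Omega_n$ be the supremum of $\Xi(v,\omega_s)$ over $v\in[0,1]$ and $|s|\leq1$.

On the event in the statement, take the smallest possible $u$, a corresponding $s$, and $n=\lfloor u\rfloor$. Choose $s'$ within distance $e^{-2n}$ of $s$ in a fixed grid of $I$ with $O(e^{2n})$ points. Then $Z(B_{s'})\geq0$ on $[0,n]$, and $Z_n(B_{s'})\leq1+W_u(B_s)-W_n(B_{s'})$. By \ref{P1} and Brownian scaling, the probability is therefore at most a constant times
\begin{equation}
\label{eq:union}
\sum_{n\leq t}e^{2n}\,\E\bigl[e^{3\Omega_n-3Z_n}\,;\,Z\geq0\text{ on }[0,n]\bigr]\,.
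\end{equation}
Let $a_n:=b(1+n)^{-3/2}e^{-\lambda(b+\varrho(n))-\lambda^2n/2}$, and let $\nu$ be the measure with density $a_n^{-1}e^{-3Z_n}\one_{\{Z\geq0\text{ on }[0,n]\}}$ with respect to $\P$. Lemma~\ref{lm:first} gives $\nu(e^\xi)\lesssim e^{\|\xi\|_n^2}$ for all $\xi$. Hence $\nu$ has bounded mass and $\nu(|\xi|>z\|\xi\|_n)\lesssim e^{-z^2/4}$. By \eqref{eq:incr},
\begin{equation*}
\|\Xi(v,y)-\Xi(v',y')\|_n\lesssim|v-v'|^{1/2}+|y-y'|\,,\qquad\|\Xi(0,y)\|_n\lesssim\log(2+|y|)\,.
\end{equation*}
Dyadic chaining, which uses only the above tail bound, shows that the oscillation of $\Xi$ on a unit cube has a uniform Gaussian tail under $\nu$. By the Cauchy--Schwarz inequality, the $\nu$-integral of the supremum of $e^{3\Xi}$ over $[0,1]\times(y+[0,1]^d)$ is thus at most $Ce^{C\log^2(2+|y|)}$. The probability that $\omega([-1,1])$ meets $y+[0,1]^d$ has a Gaussian decay in $y$, and summing over $y\in\mathbb Z^d$ gives $\nu(e^{3\Omega_n})\lesssim1$.

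Consequently \eqref{eq:union} is $\lesssim\sum_ne^{2n}a_n$. In the first case this is $\lesssim be^{-2b}\sum_n(1+n)^{-3/2}$. In the second case it is $\lesssim be^{-b}\sum_{n\leq t}e^{-\rho_t(n)}$, by \eqref{eq:slope}. Both sums are bounded.
\end{proof}

\subsection{Second moment estimates}
We say that a non-negative field $w$ is \emph{$t$-local} if $w(x)$ is a fixed measurable function of $(W_u(x+y):u\geq0,\,|y|\leq e^{-t})$. With such a field we associate the measure $\eta(\d s):=w(B_s)\d s$ on $I$, and the quantities
\begin{gather*}
\kappa_w(j):=e^{-2j}\,\E\bigl[\E[w\,|\,\F_j]^2\bigr]\quad\text{for }j\in[0,t)\,,\qquad\kappa_w(t):=e^{-2t}\,\E[w^2]\,,\\
\Pi_w(r,r'):=\E\bigl[\eta\otimes\eta\bigl(\{(s,s'):r\leq|B_s-B_{s'}|\leq r'\}\bigr)\bigr]\,.
\end{gather*}

\begin{lemma}
\label{lm:second}
Let $w$ be $t$-local and $0\leq n\leq m\leq t$.
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item\label{S1} If $j\leq t$ and $|x-y|\geq3e^{-j}$, then $w(x)$ and $w(y)$ are independent given $\F_j$, and $\E[w(x)w(y)]\leq e^{2j}\kappa_w(j)$. For $j=t$ the inequality holds for all $x$ and $y$.
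\item\label{S2} We have $\Pi_w(3e^{-m},3e^{-n})\lesssim\int_n^m\kappa_w(j)\d j$ and $\Pi_w(0,3e^{-n})\lesssim\int_n^t\kappa_w(j)\d j+\kappa_w(t)$.
\item\label{S3} If $0\leq f\leq1$, then $\E[\Var(\eta(f)\,|\,\G_n)]\leq\Pi_w(0,3e^{-n})$. Moreover, for every $t$-local $w'\leq w$,
\begin{equation*}
\E\bigl|\eta(f)-\E[\eta(f)\,|\,\G_n]\bigr|\lesssim\E[w-w']+\Pi_{w'}(0,3e^{-n})^{1/2}\,.
\end{equation*}
\end{enumerate}
\end{lemma}
\begin{proof}
The independence in \ref{S1} follows from \ref{P2} and \ref{P3}, and the inequalities follow from Cauchy--Schwarz and stationarity. As $d\geq3$, the measure $\int_\R\P(B_s-B_0\in\d x)\d s$ is a multiple of $|x|^{2-d}\d x$. In the variable $j=\log(3/|x|)$ it becomes a multiple of $e^{-2j}\d j$, so \ref{S1} implies \ref{S2}. The conditional covariance of $w(B_s)$ and $w(B_{s'})$ given $\G_n$ vanishes if $|B_s-B_{s'}|\geq3e^{-n}$, and it is otherwise at most the conditional expectation of their product. This gives the first claim of \ref{S3}. For the second, apply the first to $w'$ and bound the contribution of $w-w'$ in $L^1$.
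\end{proof}

\subsection{Additive functionals}
\label{sub:PCAF}
We recall some standard facts, for which we refer to \cite[Sections~4.1 and 5.2]{ChenFukushima}. A Borel set is polar if Brownian motion almost surely does not visit it at any positive time. It is enough to check this for one starting point. A positive continuous additive functional (PCAF) with polar exceptional set $N$ is an adapted, finite, continuous, non-decreasing and additive functional $A$ of the path, defined on a set of paths which is stable under time shifts and has full $P_x$-measure for every $x\notin N$. Its Revuz measure is
\begin{equation}
\label{eq:revuz}
\mu_A(f):=\int_{\R^d}E_x\left[\int_0^1f(B_s)\,\d A(s)\right]\d x\,.
\end{equation}
This measure is $\sigma$-finite and charges no polar set. If $\varphi$ is positive and continuous on $\bar D$, then $\int_0^{\cdot\wedge T}\varphi(B_s)\d A(s)$ is a PCAF of the Brownian motion killed at $T$, with Revuz measure $\varphi\one_D\mu_A$. The time change of the killed Brownian motion by the inverse of a PCAF is a strong Markov process, symmetric with respect to the Revuz measure.

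We also need an elementary property of inverses. Let $T_i\to T$, and let clocks $F_i$ on $[0,T_i]$ be such that $\d F_i\to\d F$ vaguely on $[0,\infty)$, where the support of $\d F$ is $[0,T]$. Then
\begin{equation}
\label{eq:inverse}
F_i^{-1}\to F^{-1}\quad\text{uniformly}\,.
\end{equation}
Indeed, the strict monotonicity of $F$ gives pointwise convergence and the continuity of $F^{-1}$, and all the functions are monotone.

\section{The critical Liouville Brownian motion}
\label{sec:critical}
In this section $\lambda=2$ and $\varrho=0$, so that $V_u(x)=2u-W_u(x)$ and $Z=V+b$.

\subsection{Definition of the critical LBM}
\begin{theorem}
\label{th:critical}
Let $d\geq3$ and $x_0\in D$. As $\eps\searrow0$, the clock $c_2(\eps)F^\eps_2$ converges uniformly, in probability, to a limit $\Fc$ which does not depend on $\psi$ and is almost surely continuous and strictly increasing on $[0,T]$. Moreover, as $\gamma\nearrow2$, the clock $(2-\gamma)^{-1}F_\gamma$ converges uniformly, in probability, to $\sqrt{2\pi}\,\Fc$.
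\end{theorem}

\begin{definition}
The critical LBM on $D$ is the process $\Bc:=B\circ\Fc^{-1}$.
\end{definition}

By \eqref{eq:inverse}, $\B^{2,\eps}$ converges to $\Bc$ uniformly, in probability. To prove Theorem~\ref{th:critical}, we introduce, for $b>0$,
\begin{equation}
\label{eq:Y}
Y^b_n(x):=(2n-W_n(x)+b)\,e^{2W_n(x)-2n}\,\one_{\{W_u(x)<2u+b\text{ for all }u\leq n\}}\,,\qquad A^b_n(\d s):=Y^b_n(B_s)\,\d s\,.
\end{equation}
The process $Y^b_n(x)$ is a non-negative martingale with mean $b$, and under the measure with density $b^{-1}Y^b_n(x)$ the path $(Z_u(x))_{u\leq n}$ is a three-dimensional Bessel process started at $b$. By martingale convergence, $A^b_n$ converges weakly on $I$, almost surely, to a measure $A^b$. We set
\begin{equation*}
A:=\sup_{b\in\mathbb N}A^b\,,\qquad w_t(x):=\sqrt{\pi t/2}\;e^{2\bW_t(x)-2\E[\bW_t(x)^2]}\,,\qquad\eta_t(\d s):=w_t(B_s)\,\d s\,.
\end{equation*}

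\begin{proposition}
\label{pr:critical}
The following statements hold on every compact interval $I$.
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item\label{C1} The measure $A$ is finite, and $\eta_t\to A$ weakly in probability. Moreover, $A^b_n(f)\to A^b(f)$ in $L^1$ for every bounded measurable $f$.
\item\label{C2} Almost surely, $A$ has full support, and its image under $B$ has no atoms.
\item\label{C3} As $\gamma\nearrow2$, we have $(2-\gamma)^{-1}\mu^\star_\gamma\to2A$ weakly in probability.
\end{enumerate}
\end{proposition}

In particular $A$ has no atoms, so its definitions on different intervals are consistent.

\begin{proof}
{\it Proof of item \ref{C1}.} For $J\in\mathbb N$, consider the $t$-local fields
\begin{equation*}
w^b_t:=w_t\one_{\{Z>0\text{ on }[0,t]\}}\,,\qquad w'_t:=w^b_t\one_{\{V_u\geq u^{1/8}\text{ for all }u\in[J,t]\}}\,,
\end{equation*}
and let $\eta^b_t$ be the measure associated with $w^b_t$. We have $w_t\lesssim\sqrt t\,e^{2t-2V_t+2\Delta_t(0)}$. Hence \eqref{eq:tilt} with $\xi=2\Delta_t(0)$, whose norm is bounded, and Lemma~\ref{lm:ballot}\ref{B3} give
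\begin{equation}
\label{eq:critbad}
\E[w^b_t-w'_t]\lesssim_bJ^{-1/8}\,.
\end{equation}
For $j\leq t$, Girsanov's theorem applied to $W-W_j$ yields, with $\zeta_j$ as in \eqref{eq:zeta},
\begin{equation}
\label{eq:critcond}
\E[w^b_t\,|\,\F_j]=\sqrt{\pi t/2}\;e^{2(W_j+\zeta_j)-2\E[(W_j+\zeta_j)^2]}\,\one_{\{Z>0\text{ on }[0,j]\}}\,p(Z_j)\,,
\end{equation}
where $p(z):=\P(z+\beta_u+h(u)>0\text{ for all }u\leq t-j)$ and
\begin{equation*}
0\leq h(u):=2\int_j^{j+u}\!\!\int\bigl(1-k(e^{v-t}y)\bigr)\psi(y)\,\d y\,\d v\lesssim e^{j+u-t}\,.
\end{equation*}
Thus $\sqrt t\,p(z)\lesssim(1+z)\sqrt{t/(1+t-j)}\leq(1+z)\sqrt{1+j}$. For fixed $j$ we also have $\sqrt{\pi t/2}\,p(z)\to z$ as $t\to\infty$, by the reflection principle. For the lower bound we drop $h$, and for the upper bound we keep only the times $u\leq t-j-\sqrt t$, at which $h=o(1)$. Therefore, for fixed $n$,
\begin{equation}
\label{eq:critlimit}
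\E[w^b_t\,|\,\F_n]\to Y^b_n\quad\text{in }L^1\,,\quad\text{as }t\to\infty\,.
\end{equation}
If $w'_t>0$, then $Z_j\geq j^{1/8}-J^{1/8}$ for all $j\leq t$. It follows from \eqref{eq:critcond} that
\begin{equation*}
\E[w'_t\,|\,\F_j]^2\lesssim_{b,J}(1+j)\,e^{4j-j^{1/8}}\,e^{4\zeta_j-\frac52Z_j}\,\one_{\{Z>0\text{ on }[0,j]\}}\,.
\end{equation*}
The same bound holds for $(w'_t)^2$, with $j=t$ and with $\Delta_t(0)$ in place of $\zeta_j$. By Lemma~\ref{lm:first},
\begin{equation}
\label{eq:critkappa}
\kappa_{w'_t}(j)\lesssim_{b,J}e^{-j^{1/8}}\,,\quad j\in[0,t]\,.
\end{equation}
Let $f:I\to[0,1]$ be continuous. We insert \eqref{eq:critbad}, \eqref{eq:critlimit} and \eqref{eq:critkappa} into Lemma~\ref{lm:second}, and we let $t$, $n$ and $J$ tend to infinity in this order. This gives
\begin{equation*}
\lim_{n\to\infty}\limsup_{t\to\infty}\E|\eta^b_t(f)-A^b_n(f)|=0\,.
\end{equation*}
Hence $A^b_n(f)$ is Cauchy in $L^1$, and both $A^b_n(f)$ and $\eta^b_t(f)$ converge to $A^b(f)$ in $L^1$. In particular $\E[A^b(\d s)\,|\,B]=b\,\d s$, and approximation in $L^1(\d s)$ extends the convergence of $A^b_n(f)$ to bounded measurable $f$. On the event
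\begin{equation*}
\mathcal E_b:=\{Z_u(B_s)>0\text{ for all }u\geq0\text{ and }s\in I\}\,,
\end{equation*}
we have $\eta_t=\eta^{b'}_t$ for all $t$ and all $b'\geq b$, so that $A=A^b$. By Lemma~\ref{lm:barrier}, $\P(\mathcal E_b)\to1$, and \ref{C1} follows.

\vspace*{2mm}
{\it Proof of item \ref{C2}.} If two points lie in a ball of radius $e^{-n}$, their distance is at most $3e^{-n}$. Therefore
\begin{equation*}
\E\Bigl[\sup_x\eta^b_t(\{s:|B_s-x|<e^{-n}\})\Bigr]\lesssim\E[w^b_t-w'_t]+\Pi_{w'_t}(0,3e^{-n})^{1/2}\,.
\end{equation*}
The supremum is a lower semicontinuous function of the measure. Letting $t$, $n$ and $J$ tend to infinity and using Fatou's lemma, we see that the image of $A^b$ has no atoms. The same is then true for $A$.

Fix a sequence $t_i\to\infty$ along which $\eta_t\to A$ almost surely, and a non-degenerate interval $I'\subset I$. The event $\{\eta_{t_i}(I')\to0\}$ does not change if $W$ is replaced by $W-W_n$, since $W_n$ is locally bounded. By Kolmogorov's zero-one law, its conditional probability given $B$ is $0$ or $1$. It is not $1$, because $\E[A^b(I')\,|\,B]>0$. Hence $A(I')>0$ almost surely.

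\vspace*{2mm}
{\it Proof of item \ref{C3}.} Let $\gamma\in[3/2,2)$ and $\delta:=2-\gamma$. All constants in this step are uniform in $\gamma$. Under the density $e^{\gamma W_t-\gamma^2t/2}$, the path $Z$ is a Brownian motion with drift $\delta$, which from $z>0$ never hits $0$ with probability $1-e^{-2\delta z}$. Consequently,
\begin{equation*}
v_t:=\frac{1-e^{-2\delta Z_t}}{2\delta}\,e^{\gamma W_t-\gamma^2t/2}\,\one_{\{Z>0\text{ on }[0,t]\}}
\end{equation*}
is a martingale with mean at most $b$. Since $2\gamma-\gamma^2/2\leq2$, we have $v_t\lesssim_be^{2t-Z_t}$. Define $v'_t$ from $v_t$ in the same way as $w'_t$ from $w^b_t$. By Lemma~\ref{lm:ballot}\ref{B5}, $\E[v_t-v'_t]\lesssim_bJ^{-1/8}$. Moreover $\E[v'_t\,|\,\F_j]\lesssim_{b,J}e^{2j-j^{1/8}}$, so $v'_t$ satisfies \eqref{eq:critkappa}. By Lemma~\ref{lm:second},
\begin{equation*}
\lim_{n\to\infty}\;\sup_{\gamma}\;\sup_{t\geq n}\;\E\left|\int_If(s)\bigl(v_t(B_s)-v_n(B_s)\bigr)\d s\right|=0\,.
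\end{equation*}
For fixed $\gamma$, we have $\E[e^{\gamma W_t-\gamma^2t/2-2\delta Z_t};Z_t>0]\to0$ as $t\to\infty$. Hence, on $\mathcal E_b$, the integral $\int_If(s)v_t(B_s)\d s$ converges to $\mu^\star_\gamma(f)/(2\delta)$. For fixed $n$, we have $v_n\to Y^b_n$ in $L^1$ as $\gamma\nearrow2$. Thus $\mu^\star_\gamma(f)/(2\delta)\to A^b(f)=A(f)$ in probability on $\mathcal E_b$, and it remains to let $b\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:critical}]
Set
\begin{equation}
\label{eq:Fc}
\Fc(s):=\sqrt{2/\pi}\int_0^{s\wedge T}\varphi_2(B_r)\,A(\d r)\,.
\end{equation}
This does not involve $\psi$. All the claims follow from \eqref{eq:transfer} and Proposition~\ref{pr:critical}, since $T<\infty$, since $\varphi_\gamma\to\varphi_2$ uniformly as $\gamma\to2$, and since weak convergence to a measure without atoms implies uniform convergence of the distribution functions.
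\end{proof}

\subsection{Study of the reversible measure}
So far the starting point has been fixed. We now fix the field and let the starting point vary.

\begin{theorem}
\label{th:measure}
Let $d\geq3$ and $\gamma\in[0,\sqrt{2d})$. For almost every realization of the field, the following holds.
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item\label{M1} There is a polar set $N$ such that $\Fc$ is a PCAF with exceptional set $N$, strictly increasing on $[0,T]$. The critical LBM, killed on $\partial D$, is a strong Markov process on $D\setminus N$ with continuous paths. It is symmetric with respect to the $\sigma$-finite Revuz measure $\M$ of $\Fc$, which is given by
\begin{equation}
\label{eq:M}
\M(\d x)=\sqrt{2/\pi}\;\varphi_2(x)\one_D(x)\,\sup_{b\in\mathbb N}\M^b(\d x)\,,\qquad\M^b(\d x):=\lim_{n\to\infty}Y^b_n(x)\,\d x\,.
\end{equation}
\item\label{M2} The measures $\M$ and $M_\gamma$ are mutually singular. If $\gamma\geq2$, then $M_\gamma$ is carried by a polar set, and so it is not the Revuz measure of any PCAF.
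\item\label{M3} We have $\M(O)=\infty$ for every non-empty open set $O\subset D$.
\end{enumerate}
\end{theorem}

Note that $\M$ is a function of $X$ alone, because $\Fc$ is a function of $X$ and $B$.

\begin{proof}
{\it Proof of item \ref{M1}.} Choose $t_i\to\infty$ along which $\eta_t\to A$ almost surely on every compact interval. By \ref{P1}, the same sequence works for every starting point. Given the field, let $\Lambda$ be the set of paths along which the additive functionals $s\mapsto\int_0^sw_{t_i}(B_r)\d r$ converge, locally uniformly on $[0,\infty)$, to a strictly increasing limit. This set is stable under time shifts. Let $N:=\{x\in\R^d:P_x(\Lambda)<1\}$. By Proposition~\ref{pr:critical}, any fixed point $x$ is almost surely outside the Borel set $N$. If a path started at such an $x$ could hit a compact subset of $N$, then the strong Markov property at the hitting time would give $P_x(\Lambda)<1$. Hence all compact subsets of $N$ are polar, and so is $N$, by capacitability. Thus $s\mapsto A([0,s])$ is a PCAF with exceptional set $N$.

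Let $f\geq0$ be continuous with compact support in $\R^d$. Since the Lebesgue measure is invariant,
\begin{equation*}
\int f(x)Y^b_n(x)\,\d x=\int E_x\left[\int_0^1f(B_s)\,A^b_n(\d s)\right]\d x\,.
\end{equation*}
The inner integral converges almost surely to $\int_0^1f(B_s)A^b(\d s)$, which has the same conditional expectation given $B$. By Scheff\'e's lemma, the martingale on the left converges in $L^1$, and its limit $\M^b(f)$ is the right-hand side with $A^b$ in place of $A^b_n$. Letting $b\to\infty$ in \eqref{eq:revuz}, we get $\mu_A=\sup_b\M^b$. The claims now follow from \eqref{eq:Fc} and Subsection~\ref{sub:PCAF}.

\vspace*{2mm}
{\it Proof of item \ref{M2}.} On $D$, the measure $M_\gamma$ is equivalent to $M^\star_\gamma$. The martingales which define $\M^b$ and $M^\star_\gamma$ are uniformly integrable. Hence, under $\M^b(\d x)\d\P$, the path $V(x)+b$ is a three-dimensional Bessel process, whereas under $M^\star_\gamma(\d x)\d\P$ the path $V(x)$ is a Brownian motion with drift $2-\gamma$. The set of those $x$ for which $\inf_uV_u(x)>-\infty$ and $V_u(x)/u\to0$ therefore carries $\M$ and is null for $M_\gamma$. If $\gamma\geq2$, then $M_\gamma$ is carried by $\{x:\inf_uV_u(x)=-\infty\}$, and this set is almost surely polar by Lemma~\ref{lm:barrier}.

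\vspace*{2mm}
{\it Proof of item \ref{M3}.} Since $2<\sqrt{2d}$, the measure $M^\star_2$ has full support. It is therefore enough to prove that, for $f$ as above,
\begin{equation}
\label{eq:linear}
b^{-1}\M^b(f)\to M^\star_2(f)\quad\text{in }L^1\,,\quad\text{as }b\to\infty\,.
\end{equation}
For $b\geq1$ and $K>0$, let $v_t:=b^{-1}Y^b_t$ and $v'_t:=v_t\one_{\{V_u\geq-K-u/4\text{ for all }u\leq t\}}$. A Bessel process has a non-negative drift, so
\begin{equation*}
\E[v_t-v'_t]\leq\P(\beta_u<-K-u/4\text{ for some }u)=e^{-K/2}\,.
\end{equation*}
For $j\leq t$, the variable $\E[v'_t\,|\,\F_j]$ has mean at most $1$, and it is at most $v_j\one_{\{V_j\geq-K-j/4\}}\leq e^{2K+5j/2}$. By Lemma~\ref{lm:second}\ref{S1}, $\E[v'_t(x)v'_t(y)]\lesssim_K|x-y|^{-5/2}$ for $|x-y|\leq3$, and this singularity is integrable because $d\geq3$. The argument of Lemma~\ref{lm:second}\ref{S3}, now for the Lebesgue measure, gives
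\begin{equation*}
\E\left|b^{-1}\M^b(f)-\int f(x)v_n(x)\,\d x\right|\lesssim_fe^{-K/2}+C_Ke^{-n/4}\,,
\end{equation*}
uniformly in $b\geq1$. For fixed $n$, we have $v_n\to e^{2W_n-2n}$ in $L^1$ as $b\to\infty$. Letting $b$, $n$ and $K$ tend to infinity in this order, we obtain \eqref{eq:linear}.
\end{proof}

\section{The supercritical Liouville Brownian motion}
\label{sec:super}
From now on $\gamma>2$ and $\alpha:=2/\gamma$. Let $S$ be a subordinator with $\E[e^{-\theta S(u)}]=e^{-u\theta^\alpha}$, independent of $X$ and $B$, and let $S^{-1}(\tau):=\inf\{u:S(u)>\tau\}$. Paths are endowed with the locally uniform topology, and measures on $[0,\infty)$ with the vague topology.

\begin{theorem}
\label{th:super}
Let $d\geq3$, $\gamma>2$ and $x_0\in D$. There is a constant $c\in(0,\infty)$, depending only on $d$, $\gamma$ and $\psi$, such that the following holds with
\begin{equation*}
\widetilde F(s):=c\int_0^{s\wedge T}e^{(2-\gamma)g(B_r,B_r)}\,\d\Fc(r)\,.
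\end{equation*}
As $\eps\searrow0$, the conditional law given $X$ of $\bigl(B,\;c_\gamma(\eps)\d F^\eps_\gamma,\;\B^{\gamma,\eps}\bigr)$ converges weakly, in probability, to the conditional law given $X$ of
\begin{equation*}
\bigl(B,\;\d(S\circ\widetilde F),\;B\circ\widetilde F^{-1}\circ S^{-1}\bigr)\,.
\end{equation*}
\end{theorem}

\begin{remark}
The limiting process is continuous, and it rests at a point during each jump of $S$ before moving on. A continuous strong Markov process cannot do this, so the limit is not a diffusion. By the arcsine law for stable subordinators, $S^{-1}$ is constant on $[\tau,(1+\theta)\tau]$ with probability
\begin{equation*}
\frac{\sin\pi\alpha}{\pi}\int_0^{1/(1+\theta)}u^{\alpha-1}(1-u)^{-\alpha}\,\d u\,,
\end{equation*}
whatever the value of $\tau$. This is the ageing property known from trap models \cite{BenArousCerny}.
\end{remark}

In the rest of this section and in Appendix~\ref{sec:palm} we take $t\geq1$ and $\lambda=\lambda_t$, so that $V_u(x)=\lambda_tu-W_u(x)$, and we write $Z=V+b$. The objects $Y^b_n$, $A^b_n$, $A^b$ and $A$ are still those of Section~\ref{sec:critical}. We redefine
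\begin{equation*}
w_t(x):=e^{2t+\gamma(\bW_t(x)-\lambda_tt)}\,,\qquad w^b_t:=w_t\one_{\{Z>0\text{ on }[0,t]\}}\,,\qquad w^{b,J}_t:=w^b_t\one_{\{V\geq\rho_t\text{ on }[J,t-J]\}}\,,
\end{equation*}
and we denote by $\eta_t$, $\eta^b_t$ and $\eta^{b,J}_t$ the associated measures on $I$. Note that $w_t(0)=e^{2t+\gamma\Delta_t(0)-\gamma V_t}$. By \eqref{eq:norm}, \eqref{eq:variance} and \eqref{eq:transfer}, there is a constant $c_0>0$ such that, for $\eps=e^{-t}$,
\begin{equation}
\label{eq:supertransfer}
c_\gamma(\eps)\,\d F^\eps_\gamma(s)=\bigl(c_0\varphi_\gamma(B_s)+o(1)\bigr)\one_{[0,T]}(s)\,\eta_t(\d s)\,.
\end{equation}

The proof of Theorem~\ref{th:super} rests on the following Palm identity.

\begin{proposition}
\label{pr:palm}
There are bounded measurable functions $\Psi_b:[0,\infty)\to[0,\infty)$, $b>0$, which do not depend on $I$, are non-decreasing in $b$, and satisfy
\begin{equation}
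\label{eq:scaling}
\Psi_{b+a}(\theta)=e^{(\gamma-2)a}\,\Psi_b(e^{\gamma a}\theta)\,,\quad a\geq0\,,
\end{equation}
such that, for every bounded random variable $\Phi$ and every continuous $f:I\to[0,\infty)$,
\begin{equation}
\label{eq:palm}
\lim_{t\to\infty}\E\Bigl[\Phi\,e^{-\eta_t(f)}\Bigl(\eta^b_t(f)-A^b\bigl(f\,\Psi_b(f)\bigr)\Bigr)\Bigr]=0\,.
\end{equation}
\end{proposition}
\begin{proof}
See Appendix~\ref{sec:palm}.
\end{proof}

\subsection{Study of the truncated clocks}
By \eqref{eq:slope}, Lemma~\ref{lm:first} implies that, for $p>2$ and $n\leq t$,
\begin{equation}
\label{eq:first}
e^{2n}\,\E\bigl[e^{\xi-pZ_n}\,;\,Z>0\text{ on }[0,n]\bigr]\lesssim_pe^{\|\xi\|_n^2}\,(1+b)\,e^{-\lambda b}\,.
\end{equation}

\begin{lemma}
\label{lm:trunc}
The following statements hold uniformly in $t\geq1$.
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item\label{T1} We have $\E[w^b_t]\lesssim_b1$ and $\E[w^b_t-w^{b,J}_t]\lesssim_bJ^{-1/8}$. If $b$ is large enough, then $\E[w^b_t]\gtrsim1$.
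\item\label{T2} As $b\to\infty$, we have $\eta_t(I)-\eta^b_t(I)\to0$ in probability.
\item\label{T3} For $w=w^{b,J}_t$ and $j\in[0,t]$, we have $\kappa_w(j)\lesssim_{b,J}e^{-\rho_t(j)}$.
\end{enumerate}
In particular, $(\eta_t(I))_{t\geq1}$ is tight, and $(\eta^b_t(I))_{t\geq1}$ is uniformly integrable for each $b$.
\end{lemma}
\begin{proof}
The first bound in \ref{T1} is \eqref{eq:first} with $n=t$, $p=\gamma$ and $\xi=\gamma\Delta_t(0)$. For this $\xi$, the shift $h$ in \eqref{eq:tilt} is bounded by a constant $C_0$. Therefore \eqref{eq:tilt}, \eqref{eq:slope} and Lemma~\ref{lm:ballot}\ref{B4}, applied to $b+C_0+\beta+\rho_t$ with $a=b+2C_0$, give
\begin{equation}
\label{eq:superbad}
\E\bigl[w_t\,;\,V\geq-b-\rho_t\text{ on }[0,t]\,,\ V_u<\rho_t(u)\text{ for some }u\in[J,t-J]\bigr]\lesssim_bJ^{-1/8}\sum_{y\geq0}(1+y)e^{-(\gamma-2)y}\,.
\end{equation}
This implies the second bound. If $b\geq C_0+1$, then \eqref{eq:tilt} and the reflection principle give $\E[w^b_t]\gtrsim t^{3/2}\,\P(\beta>-1\text{ on }[0,t],\,\beta_t\leq0)\gtrsim1$.

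To prove \ref{T2}, let $\delta>0$. By Lemma~\ref{lm:barrier}, there is $b_0$ such that, with probability at least $1-\delta$, we have $V(B_s)\geq-b_0-\rho_t$ on $[0,t]$ for all $s\in I$. Choose $J$ so that the left-hand side of \eqref{eq:superbad}, with $b_0$ in place of $b$, is at most $\delta^2/|I|$. A path which is above $-b_0-\rho_t$ on $[0,t]$ and above $\rho_t$ on $[J,t-J]$ stays above $-b_0-J^{1/8}$. Thus, for $b>b_0+J^{1/8}$, Markov's inequality gives $\P(\eta_t(I)-\eta^b_t(I)>\delta)\leq2\delta$.

We turn to \ref{T3}. The case $j=t$ is \eqref{eq:first} with $p=2\gamma$. For $j<t$, write $\Delta_t(0)=\zeta_j+\Delta^{t-j}_t(0)$. By \ref{P2}, we can apply \eqref{eq:first} to the rescaled increments of the field after time $j$, with $n=t-j$ and with $Z_j$ in place of $b$. We obtain
\begin{equation*}
\E[w^b_t\,|\,\F_j]\lesssim_be^{2j}(1+Z_j)\,e^{\gamma\zeta_j-\lambda Z_j}\,\one_{\{Z>0\text{ on }[0,j]\}}\,.
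\end{equation*}
If $w^{b,J}_t>0$, then $Z_j\geq\rho_t(j)-J^{1/8}$. Since $2\lambda-1>9/4$, it follows that
\begin{equation*}
\E[w^{b,J}_t\,|\,\F_j]^2\lesssim_{b,J}e^{4j-\rho_t(j)}\,e^{2\gamma\zeta_j-\frac94Z_j}\,\one_{\{Z>0\text{ on }[0,j]\}}\,,
\end{equation*}
and a second application of \eqref{eq:first} proves \ref{T3}.

Tightness follows from \ref{T1} and \ref{T2}. By \ref{T3} and Lemma~\ref{lm:second} with $n=0$, the family $\eta^{b,J}_t(I)$ is bounded in $L^2$. Together with \ref{T1}, this gives the uniform integrability.
\end{proof}

\subsection{Conclusion of the proof}
We first remove the truncation from the Palm identity and solve it.

\begin{proposition}
\label{pr:stable}
There is $c_\star\in(0,\infty)$ such that, for every bounded random variable $\Phi$ and every continuous $f:I\to[0,\infty)$,
\begin{equation}
\label{eq:stable}
\lim_{t\to\infty}\E\bigl[\Phi\,e^{-\eta_t(f)}\bigr]=\E\bigl[\Phi\,e^{-c_\star A(f^\alpha)}\bigr]\,.
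\end{equation}
\end{proposition}
\begin{proof}
Let $\Psi:=\sup_b\Psi_b$. By \eqref{eq:scaling}, $\Psi(\theta)=e^{(\gamma-2)a}\Psi(e^{\gamma a}\theta)$ for all $a\geq0$, and so
\begin{equation*}
\Psi(\theta)=\Psi(1)\,\theta^{\alpha-1}\,,\quad\theta>0\,.
\end{equation*}
We claim that $0<\Psi(1)<\infty$. Taking $\Phi=1$ and $f=1$ in \eqref{eq:palm} gives
\begin{equation}
\label{eq:constant}
\E\bigl[e^{-\eta_t(I)}\eta^b_t(I)\bigr]-\Psi_b(1)\,\E\bigl[e^{-\eta_t(I)}A^b(I)\bigr]\to0\,.
\end{equation}
The first expectation is at most $1$. For $b\geq1$ the second is at least $\E[e^{-\eta_t(I)}A^1(I)]$, which is bounded away from $0$ because $\eta_t(I)$ is tight. Hence $\Psi(1)<\infty$. For large $b$, the family $\eta^b_t(I)$ is uniformly integrable and its mean is bounded away from $0$. By tightness again, the first expectation in \eqref{eq:constant} is then bounded away from $0$, and so $\Psi_b(1)>0$.

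Let $c_\star:=\Psi(1)/\alpha$. It suffices to treat a variable $\Phi$ that vanishes outside $\{A(I)\leq K\}$, for some $K$. We let $b\to\infty$ in \eqref{eq:palm}. On the one hand, $e^{-\eta_t(f)}(\eta_t-\eta^b_t)(f)\leq1\wedge(\eta_t-\eta^b_t)(f)$, which is controlled by Lemma~\ref{lm:trunc}\ref{T2}. On the other hand, $A^b(f\Psi_b(f))$ increases to $\alpha c_\star A(f^\alpha)$. Therefore
\begin{equation}
\label{eq:palm2}
\lim_{t\to\infty}\E\bigl[\Phi\,e^{-\eta_t(f)}\bigl(\eta_t(f)-\alpha c_\star A(f^\alpha)\bigr)\bigr]=0\,.
\end{equation}
For $\theta\in(0,1]$, let $\mathcal L_t(\theta):=\E[\Phi\exp(c_\star\theta^\alpha A(f^\alpha)-\theta\eta_t(f))]$. Then
\begin{equation*}
\theta\mathcal L'_t(\theta)=\E\Bigl[\Phi\,e^{c_\star\theta^\alpha A(f^\alpha)}\,e^{-\eta_t(\theta f)}\bigl(\alpha c_\star A((\theta f)^\alpha)-\eta_t(\theta f)\bigr)\Bigr]
\end{equation*}
is bounded uniformly in $t$ and $\theta$, and it tends to $0$ for each $\theta$ by \eqref{eq:palm2}. Hence $\mathcal L_t(1)-\mathcal L_t(\theta)\to0$ for each $\theta>0$. By tightness, $\mathcal L_t(\theta)\to\E[\Phi]$ as $\theta\searrow0$, uniformly in $t$. Thus $\mathcal L_t(1)\to\E[\Phi]$, and replacing $\Phi$ by $\Phi e^{-c_\star A(f^\alpha)}$ gives \eqref{eq:stable}.
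\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:super}]
Since $\Phi$ is arbitrary, \eqref{eq:stable} also holds for a random continuous $f$ which takes countably many values. For $\Phi\geq0$ both sides are monotone in $f$, and $A$ has no atoms. Approximating from above and from below, we deduce that \eqref{eq:stable} holds for every random, non-negative, compactly supported $f$ which is continuous except for finitely many jumps. For the same reason, $f$ may be multiplied on the left-hand side by a factor which tends to $1$ uniformly, almost surely.

Let $f\geq0$ be continuous with compact support in $[0,\infty)$, and let $\phi$ be a bounded measurable function of $((B_s)_{s\geq0},T)$. Define the functions of the field
\begin{equation*}
Q_\eps:=E_{x_0}\Bigl[\phi\,e^{-c_\gamma(\eps)\int f\,\d F^\eps_\gamma}\Bigr]\,,\qquad Q:=E_{x_0}\Bigl[\phi\,e^{-\int f^\alpha\,\d\widetilde F}\Bigr]\,.
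\end{equation*}
We have $\varphi_\gamma(x)^\alpha=\varphi_2(x)e^{(2-\gamma)(g(x,x)-g_\star(0))}$. By \eqref{eq:Fc}, we can thus choose $c$ so that
\begin{equation*}
c_\star\bigl(c_0\varphi_\gamma(B_s)\bigr)^\alpha\one_{[0,T]}(s)\,A(\d s)=\d\widetilde F(s)\,.
\end{equation*}
Then \eqref{eq:supertransfer} and \eqref{eq:stable}, with $\Phi=\phi Q$, give $\E[Q_\eps Q]\to\E[Q^2]$. Next, $(B_s)_{s\geq0}$ and $(B_{-s})_{s\geq0}$ are independent Brownian motions started at $x_0$. Hence $Q_\eps^2$ is the expectation, over the two-sided path, of the product of the two corresponding functionals. Applying \eqref{eq:stable} on an interval which is symmetric about $0$, we get $\E[Q_\eps^2]\to\E[Q^2]$. It follows that $Q_\eps\to Q$ in $L^2$.

Given $X$ and $B$, the Laplace functional of the measure $\d(S\circ\widetilde F)$ is $\exp(-\int f^\alpha\d\widetilde F)$. Countably many pairs $(\phi,f)$ determine the weak convergence of the law of $(B,T,c_\gamma(\eps)\d F^\eps_\gamma)$. Therefore every sequence $\eps\searrow0$ has a subsequence along which, for almost every field, this law converges to that of $(B,T,\d(S\circ\widetilde F))$. The function $S\circ\widetilde F$ is strictly increasing on $[0,T]$, so \eqref{eq:inverse} and the continuous mapping theorem give the joint convergence of $\B^{\gamma,\eps}$ to $B\circ(S\circ\widetilde F)^{-1}=B\circ\widetilde F^{-1}\circ S^{-1}$.
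\end{proof}

\appendix
\section{Proof of Proposition~\ref{pr:palm}}
\label{sec:palm}
The proof uses two lemmas. The first describes the clock in a microscopic window around a given time, for a frozen path. The second shows that the intermediate distances do not contribute. For $L>0$ and a continuous path $\omega:[-L,L]\to\R^d$, let
\begin{equation*}
C_t(\omega):=e^{-2t}\int_{-L}^Lw_t(e^{-t}\omega_r)\,\d r=e^{-\gamma V_t}\int_{-L}^Le^{\gamma\Delta_t(\omega_r)}\,\d r\,.
\end{equation*}

\begin{lemma}
\label{lm:local}
For $b>0$, $\theta\geq0$ and $\omega$ as above, there is a number $\Psi_b(\theta,\omega)\geq0$ such that, for every $n\in\mathbb N$,
\begin{equation}
\label{eq:local}
\E\bigl[w^b_t(0)\,e^{-\theta C_t(\omega)}\,\big|\,\F_n\bigr]\to Y^b_n(0)\,\Psi_b(\theta,\omega)\quad\text{in }L^1\,,\quad\text{as }t\to\infty\,.
\end{equation}
This number is measurable in $(\theta,\omega)$ and bounded by a constant that depends on $b$ but not on $\theta$, $\omega$ or $L$. It is non-decreasing in $b$, it does not increase when $\omega$ is extended to a longer interval, and it satisfies \eqref{eq:scaling}.
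\end{lemma}

\begin{lemma}
\label{lm:intermediate}
For $s\in I$, let $m_t(s):=\eta_t(\{s'\in I:|s-s'|>Le^{-2t},\ |B_s-B_{s'}|\leq5e^{-n}\})$. For each $b>0$,
\begin{equation*}
\lim_{n,L\to\infty}\;\limsup_{t\to\infty}\;\E\left[\int_I\bigl(1\wedge m_t(s)\bigr)\,\eta^b_t(\d s)\right]=0\,.
\end{equation*}
\end{lemma}

Both lemmas are proved in Subsection~\ref{sub:lemmas}.

\begin{proof}[Proof of Proposition~\ref{pr:palm}]
Let $\Psi_{b,L}(\theta)$ be the expectation of $\Psi_b(\theta,\omega)$ when $\omega$ is a two-sided Brownian motion on $[-L,L]$ with $\omega_0=0$. We define $\Psi_b(\theta)$ as its decreasing limit when $L\to\infty$. By Lemma~\ref{lm:local}, only \eqref{eq:palm} remains to be proved.

The variable which multiplies $\Phi$ in \eqref{eq:palm} is measurable with respect to $\bigvee_n\G_n$. Its absolute value is at most $1+C_{b,f}A^b(I)$, which is integrable and does not depend on $t$. Replacing $\Phi$ by its conditional expectations, we may therefore assume that $\Phi$ is $\G_{n_0}$-measurable for some $n_0$. We take $n\geq n_0$ and $t\geq n$. We write $a\approx a'$ if $\limsup_{t\to\infty}|a-a'|$ tends to $0$ when first $n\to\infty$ and then $L\to\infty$.

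Let $\chi:\R^d\to[0,1]$ be Lipschitz, with $\chi(x)=0$ for $|x|\leq4$ and $\chi(x)=1$ for $|x|\geq5$. For $s\in I$, define the distant part of the clock, its local part, and the local shape of the path by
\begin{equation*}
R(s):=\int_If(s')\,\chi\bigl(e^n(B_{s'}-B_s)\bigr)\,\eta_t(\d s')\,,\qquad C(s):=\int_{|s'-s|\leq Le^{-2t}}w_t(B_{s'})\,\d s'\,,\qquad\omega^s_r:=e^t(B_{s+e^{-2t}r}-B_s)\,,
\end{equation*}
where $|r|\leq L$. Let $\mathcal O_t$ be the event that $|B_{s'}-B_s|\leq e^{-n}$ whenever $s\in I$ and $|s'-s|\leq Le^{-2t}$. It depends only on $B$, and its probability tends to $1$. The conditional means of $w^b_t(B_s)$ and $Y^b_n(B_s)$ given $B$ are bounded. We may thus insert or remove the indicator of $\mathcal O_t$ in the expectations below, and we may ignore the times $s$ within distance $Le^{-2t}$ of the endpoints of $I$.

\vspace*{2mm}
{\it Step 1: removing the intermediate distances.} On $\mathcal O_t$, for the remaining times $s$, the uniform continuity of $f$ gives
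\begin{equation*}
|\eta_t(f)-R(s)-f(s)C(s)|\leq\|f\|_\infty\,m_t(s)+o(1)\,\eta_t(I)\,,
\end{equation*}
with a deterministic $o(1)$. We have $|e^{-x}-e^{-y}|\leq1\wedge|x-y|$ for $x,y\geq0$. By Lemma~\ref{lm:intermediate}, the tightness of $\eta_t(I)$ and the uniform integrability of $\eta^b_t(I)$,
\begin{equation}
\label{eq:step1}
\E\bigl[\Phi\,e^{-\eta_t(f)}\eta^b_t(f)\bigr]\approx\int_If(s)\,\E\Bigl[\Phi\,e^{-R(s)}\,w^b_t(B_s)\,e^{-f(s)C(s)}\Bigr]\d s\,.
\end{equation}

\vspace*{2mm}
{\it Step 2: integrating out the local field.} Given $B$, and on $\mathcal O_t$, the variable $w^b_t(B_s)e^{-f(s)C(s)}$ depends only on the field within distance $2e^{-n}$ of $B_s$, while $R(s)$ depends only on the field at distance at least $3e^{-n}$ from $B_s$. By \ref{P2} and \ref{P3}, they are independent given $\G_n$. We can therefore replace the first of them by its conditional expectation. By \ref{P1}, this is the left-hand side of \eqref{eq:local} for the field recentred at $B_s$, with $\theta=f(s)$ and $\omega=\omega^s$. The law of $\omega^s$ does not depend on $t$, and the $L^1$ error in \eqref{eq:local} is bounded uniformly in $(\theta,\omega)$. By dominated convergence, \eqref{eq:step1} is
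\begin{equation}
\label{eq:step2}
\approx\E\left[\Phi\int_If(s)\,e^{-R(s)}\,Y^b_n(B_s)\,\Psi_b(f(s),\omega^s)\,\d s\right].
\end{equation}

\vspace*{2mm}
{\it Step 3: averaging over the shape of the path.} The process $\vartheta_t(s):=\Psi_b(f(s),\omega^s)-\Psi_{b,L}(f(s))$ is bounded and centred, and its values at two times more than $2Le^{-2t}$ apart are independent. Hence $\int_{I'}\vartheta_t(s)\d s\to0$ in $L^2$ for every interval $I'\subset I$. The function $s\mapsto f(s)Y^b_n(B_s)$ is bounded and does not depend on $t$, and
\begin{equation*}
|R(s)-R(s')|\lesssim_fe^n\,\eta_t(I)\,|B_s-B_{s'}|\,.
\end{equation*}
Since $\eta_t(I)$ is tight, the function $s\mapsto f(s)e^{-R(s)}Y^b_n(B_s)$ is approximated in $L^1(I)$ by its averages over a fine deterministic partition of $I$, in probability and uniformly in $t$. Its integral against $\vartheta_t$ therefore tends to $0$ in probability. This integral is dominated by a multiple of $A^b_n(I)$, and so \eqref{eq:step2} is
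\begin{equation}
\label{eq:step3}
\approx\E\left[\Phi\int_Ie^{-R(s)}f(s)\,\Psi_{b,L}(f(s))\,A^b_n(\d s)\right].
\end{equation}

\vspace*{2mm}
{\it Step 4: restoring the whole clock.} Let $\delta_n:=\sup_xA^b_n(\{s\in I:|B_s-x|\leq5e^{-n}\})$. The image of $A^b_n$ under $B$ converges weakly to a measure without atoms, by Proposition~\ref{pr:critical}\ref{C2}. Hence $\delta_n\to0$ almost surely. By Fubini's theorem,
\begin{equation*}
\int_I\bigl|e^{-R(s)}-e^{-\eta_t(f)}\bigr|\,A^b_n(\d s)\leq A^b_n(I)\wedge\bigl(\delta_n\,\eta_t(f)\bigr)\,.
\end{equation*}
As $A^b_n(I)$ is uniformly integrable and $\eta_t(f)$ is tight, we may replace $R(s)$ by $\eta_t(f)$ in \eqref{eq:step3}. Finally, $A^b_n(f\Psi_{b,L}(f))$ converges in $L^1$ to $A^b(f\Psi_b(f))$ when $n\to\infty$ and then $L\to\infty$, by Proposition~\ref{pr:critical}\ref{C1}. We have shown that
\begin{equation*}
\E\bigl[\Phi\,e^{-\eta_t(f)}\eta^b_t(f)\bigr]\approx\E\bigl[\Phi\,e^{-\eta_t(f)}A^b(f\Psi_b(f))\bigr]\,.
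\end{equation*}
Neither side depends on $n$ or $L$, so this is \eqref{eq:palm}.
\end{proof}

\subsection{Proofs of Lemmas~\ref{lm:local} and \ref{lm:intermediate}}
\label{sub:lemmas}

\begin{proof}[Proof of Lemma~\ref{lm:local}]
The variable in \eqref{eq:local} is
\begin{equation*}
\Gamma_t:=e^{2t+\gamma b}\,\one_{\{Z>0\text{ on }[0,t]\}}\,e^{\gamma\Delta_t(0)-\gamma Z_t}\exp\left(-\theta e^{\gamma b}e^{-\gamma Z_t}\int_{-L}^Le^{\gamma\Delta_t(\omega_r)}\d r\right).
\end{equation*}
Let $\Gamma^m_t$ be the same expression with $\Delta^m_t$ in place of $\Delta_t$. We first check that
\begin{equation}
\label{eq:freeze}
\E|\Gamma_t-\Gamma^m_t|\lesssim_{b,\theta,\omega}e^{-m}\,,\quad t\geq m\,.
\end{equation}
Let $\nu$ be the measure with density $e^{2t-\gamma Z_t}\one_{\{Z>0\text{ on }[0,t]\}}$ with respect to $\P$. By \eqref{eq:first}, $\nu(e^\xi)\lesssim e^{\|\xi\|_t^2}$, and consequently $\nu(\xi^2)\lesssim\|\xi\|_t^2$. If $\|\xi\|_t$ and $\|\xi'\|_t$ are at most $K$, then Cauchy--Schwarz gives
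\begin{equation*}
\nu\bigl(|e^\xi-e^{\xi'}|\bigr)\leq\nu\bigl(|\xi-\xi'|(e^\xi+e^{\xi'})\bigr)\lesssim_K\|\xi-\xi'\|_t\,.
\end{equation*}
Since $e^{-\gamma Z_t}\leq1$ under $\nu$, we have
\begin{equation*}
\E|\Gamma_t-\Gamma^m_t|\lesssim_{b,\theta}\nu\Bigl(\bigl|e^{\gamma\Delta_t(0)}-e^{\gamma\Delta^m_t(0)}\bigr|\Bigr)+\int_{-L}^L\nu\Bigl(\bigl|e^{\gamma\Delta_t(0)+\gamma\Delta_t(\omega_r)}-e^{\gamma\Delta_t(0)+\gamma\Delta^m_t(\omega_r)}\bigr|\Bigr)\d r\,,
\end{equation*}
and \eqref{eq:freeze} follows from \eqref{eq:delta}.

We now fix $m$ and compute the limit for $\Gamma^m_t$. By \ref{P2},
\begin{equation*}
\E[\Gamma^m_t\,|\,\F_{t-m}]=e^{2t+\gamma b}\,\one_{\{Z>0\text{ on }[0,t-m]\}}\,H_{\lambda_t}(Z_{t-m},e^{\gamma b}\theta)\,,
\end{equation*}
where, writing $z_u:=y+\lambda u-W_u(0)$,
\begin{equation*}
H_\lambda(y,\theta):=\E\left[\one_{\{z>0\text{ on }[0,m]\}}\,e^{\gamma\Delta_m(0)-\gamma z_m}\exp\left(-\theta e^{-\gamma z_m}\int_{-L}^Le^{\gamma\Delta_m(\omega_r)}\d r\right)\right].
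\end{equation*}
This function does not involve $b$. It satisfies $H_\lambda(y,\theta)\lesssim_me^{-\gamma y}$, and $H_\lambda\to H_2$ pointwise as $\lambda\nearrow2$. The transition density of the Brownian motion killed at $0$ is
\begin{equation*}
q_u(x,y)=(2\pi u)^{-1/2}e^{-(x-y)^2/(2u)}\bigl(1-e^{-2xy/u}\bigr)\leq\sqrt{2/\pi}\;xy\,u^{-3/2}\,,
\end{equation*}
and the ratio of the two sides tends to $1$ as $u\to\infty$. With $u=t-m-n$ and $\lambda=\lambda_t$, the Markov property gives
\begin{equation*}
\E[\Gamma^m_t\,|\,\F_n]=e^{2t-\lambda^2u/2+\gamma b}\,\one_{\{Z>0\text{ on }[0,n]\}}\int_0^\infty q_u(Z_n,y)\,e^{\lambda(y-Z_n)}\,H_\lambda(y,e^{\gamma b}\theta)\,\d y\,.
\end{equation*}
By \eqref{eq:slope}, $e^{2t-\lambda^2u/2}\sim e^{2m+2n}u^{3/2}$. Since $\lambda_t\to2$ and $\gamma>2$, dominated convergence shows that $\E[\Gamma^m_t\,|\,\F_n]$ tends almost surely and in $L^1$ to $Y^b_n(0)\Psi^m_b(\theta,\omega)$, where
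\begin{equation*}
\Psi^m_b(\theta,\omega):=\sqrt{2/\pi}\;e^{2m+(\gamma-2)b}\int_0^\infty y\,e^{2y}\,H_2(y,e^{\gamma b}\theta)\,\d y\,.
\end{equation*}
This expression satisfies \eqref{eq:scaling}. By \eqref{eq:freeze}, and since $\E[Y^b_n]=b$, it is a Cauchy sequence in $m$, and its limit $\Psi_b(\theta,\omega)$ satisfies both \eqref{eq:scaling} and \eqref{eq:local}.

The formula $b\Psi_b(\theta,\omega)=\lim_t\E[\Gamma_t]$ and Lemma~\ref{lm:trunc}\ref{T1} give the measurability, the bound, and the monotonicity in $L$. If $b\leq b'$, then $w^b_t\leq w^{b'}_t$, and so $Y^b_1\Psi_b\leq Y^{b'}_1\Psi_{b'}$ almost surely. The ratio $Y^{b'}_1/Y^b_1$ is arbitrarily close to $1$ with positive probability, so that $\Psi_b\leq\Psi_{b'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:intermediate}]
Let $\mathcal P\subset I^2$ be the set of pairs $(s,s')$ with $|s-s'|>Le^{-2t}$ and $|B_s-B_{s'}|\leq5e^{-n}$. For $b'\geq b$ and $J\in\mathbb N$, put $\eta':=\eta^{b',J}_t$. Since $\eta^{b,J}_t\leq\eta'$, the expectation in the statement is at most
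\begin{equation}
\label{eq:three}
\E\bigl[\eta^b_t(I)\bigl(1\wedge(\eta_t-\eta')(I)\bigr)\bigr]+\E\bigl[(\eta^b_t-\eta^{b,J}_t)(I)\bigr]+\E\bigl[\eta'\otimes\eta'(\mathcal P)\bigr]\,.
\end{equation}
By Lemma~\ref{lm:trunc}, the first two terms can be made arbitrarily small, uniformly in $t$, by choosing first $b'$ and then $J$ large. In the third term we fix $m>0$ and distinguish whether $|B_s-B_{s'}|$ is larger or smaller than $3e^{m-t}$. In the former case we use Lemma~\ref{lm:second}\ref{S2}. In the latter we use Lemma~\ref{lm:second}\ref{S1} with $j=t$, and Brownian scaling. Together with Lemma~\ref{lm:trunc}\ref{T3}, this gives, for large $t$,
\begin{equation*}
\E\bigl[\eta'\otimes\eta'(\mathcal P)\bigr]\lesssim_{b',J}\int_{n-1}^{t-m}e^{-\rho_t(j)}\,\d j+\int_L^\infty\P\bigl(|B_s-B_0|\leq3e^m\bigr)\,\d s\,.
\end{equation*}
The first integral is small, uniformly in $t$, when $n$ and $m$ are large. For fixed $m$, the second tends to $0$ as $L\to\infty$, because $d\geq3$.
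\end{proof}

\section{Brownian toolbox}
\label{sec:toolbox}
Estimates of the following kind are classical \cite{Uchiyama,Bramson}. We include a proof, since we need them uniformly over all curves.

\begin{lemma}
\label{lm:ballot}
Let $\varrho$ be a curve, let $x,y,a,t\geq0$, and let $J\in\mathbb N$. Put $Z_u:=x+\beta_u+\varrho(u)$, and define
\begin{equation*}
\mathcal A_t:=\{Z\geq0\text{ on }[0,t]\}\,,\qquad\sigma:=\inf\{u\geq J:Z_u\leq a+2u^{1/8}\}\,.
\end{equation*}
Then:
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item\label{B1} $\P(\mathcal A_t)\lesssim(1+x)(1+t)^{-1/2}$;
\item\label{B2} $\P(\mathcal A_t,\,Z_t\in[y,y+1])\lesssim(1+x)(1+y)(1+t)^{-3/2}$;
\item\label{B3} $\P(\mathcal A_t,\,\sigma\leq t)\lesssim_a(1+x)\,J^{-1/8}(1+t)^{-1/2}$;
\item\label{B4} the probability that $\mathcal A_t$ holds, that $Z_t\in[y,y+1]$, and that $Z_u\leq a+2\rho_t(u)$ for some $u\in[J,t-J]$, is $\lesssim_a(1+x)(1+y)\,J^{-1/8}(1+t)^{-3/2}$;
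\item\label{B5} if instead $Z_u:=x+\beta_u+\delta u$ with $\delta\in(0,1]$, then $\P(\mathcal A_\infty,\,\sigma<\infty)\lesssim_a(1+x)\,\delta\,J^{-1/8}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $t\geq1$. Time shifts and time reversals of a curve are again curves, once they are recentred.

\vspace*{2mm}
{\it Proof of item \ref{B1}.} Let $r(u):=(1+u)^{1/8}$. On $\mathcal A_t$, the process $x+\beta+r$ is positive on $[0,t]$. We remove the drift $r$ by the Cameron--Martin formula, integrate by parts, and then use the $h$-transform which turns the killed Brownian motion into a three-dimensional Bessel process $R$ started at $x+1$. This gives
\begin{equation*}
\P(\mathcal A_t)\leq\E\left[\frac{x+1}{R_t}\exp\left(r'(t)(R_t-R_0)+\int_0^t|r''(u)|(R_u-R_0)\,\d u\right)\right].
\end{equation*}
We can realize $R$ so that $R_u-R_0\leq|\mathbf b_u|$, where $\mathbf b$ is a three-dimensional Brownian motion started at $0$. The exponent is then at most a constant times $\sup_u|\mathbf b_u|/(1+u)^{3/4}$, which has a Gaussian tail. Since $\E[R_t^{-2}]\leq1/t$, the claim follows from Cauchy--Schwarz.

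\vspace*{2mm}
{\it Proof of item \ref{B2}.} The event implies that $\beta_u\geq-x-u^{1/8}$ and $\beta_{t-u}-\beta_t\geq-y-1-u^{1/8}$ for all $u\leq t/3$. These two conditions are independent, and \ref{B1} bounds their probabilities. Given the increments on the first and last thirds of $[0,t]$, the increment on the middle third must lie in a prescribed unit interval, which has probability $\lesssim t^{-1/2}$.

\vspace*{2mm}
{\it Proof of items \ref{B3} and \ref{B4}.} Let $j\geq J$ be an integer with $j\leq t$. Given $Z_j=z$, the probability that $\sigma\in[j,j+1)$ is at most $\exp(-\frac12(z-1-a-2(j+1)^{1/8})_+^2)$. Summing \ref{B2} over the integer part of $Z_j$, we get
\begin{equation}
\label{eq:hit}
\P\bigl(\mathcal A_j,\,\sigma\in[j,j+1)\bigr)\lesssim_a(1+x)\,j^{-5/4}\,.
\end{equation}
On this event $Z_\sigma\lesssim_aj^{1/8}$. By the strong Markov property at $\sigma$ and by \ref{B1}, the probability in \ref{B3} is
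\begin{equation*}
\lesssim_a(1+x)\sum_{J\leq j\leq t}j^{-9/8}(1+t-j)^{-1/2}\lesssim(1+x)\,J^{-1/8}\,t^{-1/2}\,.
\end{equation*}
The same argument with \ref{B2} in place of \ref{B1} proves \ref{B4} for the times $u\leq t/2$. For the times $u\geq t/2$, consider
\begin{equation*}
\check Z_v:=y+1+\beta_{t-v}-\beta_t+\varrho(t-v)-\varrho(t)\,.
\end{equation*}
If $Z_t\in[y,y+1]$, then $0\leq\check Z_v-Z_{t-v}\leq1$. The case just treated therefore applies to $\check Z$, with $(y+1,x,a+1)$ in place of $(x,y,a)$.

\vspace*{2mm}
{\it Proof of item \ref{B5}.} On $\{\sigma<\infty\}$, the density up to time $\sigma$ with respect to the process without drift is $e^{\delta(Z_\sigma-x)-\delta^2\sigma/2}\leq e^{a+2}$. After time $\sigma$, the process remains non-negative with probability at most $2\delta Z_\sigma$. By \eqref{eq:hit}, the probability in question is $\lesssim_a(1+x)\,\delta\sum_{j\geq J}j^{-9/8}$.
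\end{proof}

\end{document}
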